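\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,setspace,sectsty,natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\sectionfont{\centering}
\subsectionfont{\centering}
\setlist[enumerate,1]{label=(\arabic*)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\E}{\mathbb E}

\title{The Exact Frontier of Fair Commodity Taxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regulator taxes a screening monopolist, rebates the revenue, and ranks distributions of consumer surplus by second order stochastic dominance. Gao and Luo (2026) identify the undominated excise taxes when the density of values is nondecreasing and log-concave. We identify them for every atomless distribution with full support. We also give a necessary and sufficient condition for these taxes to make up the whole frontier. When it fails, as it can under Gao and Luo's own hypothesis, some regulator with a concave objective strictly prefers a two-bracket schedule to every posted-price outcome. We then characterize the nonlinear part of the frontier: completely for positive analytic densities, and up to closure in general. Finally, we disprove Gao and Luo's conjecture on weakening their hypothesis and determine when subsidies appear on the frontier.
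\end{abstract}

\newpage
\onehalfspacing

\section{Introduction}

A government that cannot tax income can still redistribute by taxing a good and returning the proceeds to everyone. If the seller has market power, part of the burden falls on profit, which strengthens the case for doing so. The government must then decide how high the tax should be, whether it should ever be negative, and whether a single rate is enough.

\citet{GL} pose these questions in a monopoly screening model. They prove that a regulator with fixed, nonincreasing welfare weights can always use a per-unit excise tax. If the density of values is nondecreasing and log-concave (\emph{strong regularity}), they also prove that the relevant rates run from the one maximizing consumer surplus to the one maximizing revenue, and that each of these rates is undominated. They ask for the weakest condition under which this description holds, conjecture a sufficient one, and ask when subsidies can be undominated. Their theorems also leave open whether the frontier contains anything besides excise taxes. This paper answers these questions.

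\paragraph{Our Model.} We use Gao and Luo's model but assume only that the distribution $F$ of values is continuous and strictly increasing on $[0,1]$. In particular, we need neither a density nor a monotone virtual value. An outcome is on the \emph{fairness-efficiency frontier} if no other budget-balanced tax schedule produces a distribution of consumer surplus that dominates it in the second order sense.

\paragraph{Our Results.} Let $A(k)$ be the revenue from the highest excise tax that leads the firm to serve exactly the types above $k$, and write $W=A'$ when the derivative exists. Let $k_1$ maximize consumer surplus and let $k_2$ maximize revenue. For smooth, regular distributions our first two theorems say the following.
\begin{enumerate}
\item The frontier consists of the thresholds in $[k_1,k_2]$ and nothing else \emph{if and only if} $(1-W)/F$ is nondecreasing on $[k_1,k_2]$ (Theorem \ref{t:only}). The same condition is necessary and sufficient for every regulator with a concave social welfare function to be content with a threshold.
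\item Every threshold in $[k_1,k_2]$ is on the frontier \emph{if and only if} $W/(1-F)$ is strictly decreasing on $[k_1,k_2]$ (Theorem \ref{t:which}).
\end{enumerate}
Both theorems are proved for all $F$, in a form that needs no derivatives, and Theorem \ref{t:which} also decides each threshold individually. It shows that a log-concave density suffices for Gao and Luo's conclusion, and that their conjectured condition does not.

Theorem \ref{t:all} describes the rest of the frontier through welfare weights and an interlacing condition. It is exact for all schedules when the density is positive and analytic. For arbitrary $F$ it is exact for schedules with finitely many linear brackets and any amount of curvature elsewhere. In the remaining case it determines the frontier only up to closure. Lastly, subsidies appear on the frontier exactly when a regulator who ignores inequality would need one (Proposition \ref{p:subsidy}).

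\paragraph{Discussion.} Fixed welfare weights make the regulator's objective linear in the allocation, so some optimum is a threshold. But ties can put mixtures of thresholds on the frontier too, and a regulator whose weights respond to realized surplus may strictly prefer such a mixture. This happens even under strong regularity. It does not contradict Gao and Luo's theorems, which concern fixed weights. It does show that their conclusion that nonlinear taxes are never strictly beneficial does not extend to all the objectives that second order dominance represents.

Section 2 gives the model and Section 3 characterizes the frontier. Section 4 treats subsidies, Section 5 gives examples, and Section 6 concludes. Proofs not in the text are in the appendix.

\subsection{Related Literature}

The closest paper is \citet{GL}. The model, the frontier, the function $W$, the two endpoints and the decomposition of allocations into thresholds are theirs. They also show that their hypothesis makes $W/(1-F)$ decreasing, and this monotonicity drives their proof. We show that it is necessary as well, and that a different condition governs nonlinear taxes.

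We also relate to redistributive market design \citep{DKA}. Recent work with market power studies segmentation \citep{AGB} and mandated quality-price options \citep{Mak}, and \citet{Yang} finds menus that are optimal for all redistributive weights. These papers use different instruments from ours. Our criterion comes from \citet{Atk} and \citet{Sho}. Undominated regulation of a firm with private costs is studied by \citet{MP}.

Several of our tools are classical. We solve the firm's problem unit by unit, as in the demand profile method of \citet{Wil}. Supporting an undominated point by weights goes back to \citet{ABB}, and counting sign changes is standard in the theory of Chebyshev systems \citep{KS}. \citet{BS} showed that a government which ignores a monopolist's profit subsidizes it when demand is sufficiently convex; see \citet{WF} for the link to pass-through. Section 4 shows that the same comparison decides the question for the whole frontier.

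\section{Model}

A monopolist with zero marginal cost faces a unit mass of consumers. A consumer of type $\theta\in[0,1]$ values quantity $y\in[0,1]$ at $\theta y$. Types have a continuous, strictly increasing distribution function $F$ with $F(0)=0$, and $D=1-F$ is demand.

The regulator first chooses a bounded, upper semicontinuous $\sigma:[0,1]\to\mathbb R$, and pays $\sigma(y)$ to a consumer who receives $y$. The firm then chooses a mechanism, which we may take to be direct and incentive compatible. It gives each type a lottery over quantities and charges a transfer $t(\theta)$. Let $q(\theta)$ and $\bar\sigma(\theta)$ be the expectations of $y$ and $\sigma(y)$ under that lottery. The \emph{information rent} is
\[ I(\theta)=\theta q(\theta)-t(\theta)+\bar\sigma(\theta). \]
A consumer who opts out gets $\sigma(0)$, and the firm maximizes $\E[t]$. A rent is \emph{feasible} if it arises from some $\sigma$ and some profit-maximizing mechanism with $\E[\bar\sigma]=0$.

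\begin{definition}
Write $I\succsim I'$ if $\E[u(I)]\ge\E[u(I')]$ for all nondecreasing concave $u:\mathbb R\to\mathbb R$. Say $I$ \emph{dominates} $I'$ if also $I\ne I'$. A feasible rent is \emph{unimprovable}, or on the \emph{frontier}, if no feasible rent dominates it.
\end{definition}

We call $F$ \emph{regular} if it meets Gao and Luo's standing assumptions: it has a positive twice-differentiable density $f$, and $\psi(\theta)=\theta-H(\theta)$ is nondecreasing, where $H=D/f$. Regularity is assumed only where stated.

\section{The Fairness-Efficiency Frontier}

We first describe the feasible rents and the order on them. We then ask in turn when the frontier contains only thresholds, which thresholds it contains, and what else it contains.

\subsection{Firm Optimality}

Under a per-unit tax $r$, the optimal thresholds for the firm are
\[ M(r)=\argmax_{k\in[0,1]}\ (k-r)D(k). \]
Let $K=\bigcup_rM(r)$. For $k\in K$ define
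\[ \tau(k)=\max\{r\le1:k\in M(r)\},\qquad A(k)=\tau(k)D(k), \]
and put $A=-\infty$ off $K$. If $F$ is regular, then $K=[0,1]$, $\tau=\psi$, and $W=A'=D\psi'-f\psi$. For $k\in K$, the excise tax $\tau(k)$ with rebate $A(k)$ yields the \emph{threshold rent}
\[ I_k(\theta)=A(k)+(\theta-k)_+. \]

For a measure $\mu$ and a function $\varphi$, write $\varphi(\mu)=\int\varphi\,d\mu$. A \emph{policy} is a probability measure $\mu$ on $[0,1]$ with $A(\mu)>-\infty$. Its rent is $I_\mu=\int I_k\,d\mu(k)$. Distinct policies have distinct rents, since the right derivative of $I_\mu$ is $\mu([0,\theta])$.

\begin{proposition}\label{p:feasible}
The function $\tau$ is nondecreasing and $A$ is upper semicontinuous. Every $I_\mu$ is feasible. It is induced by the schedule whose marginal tax on the $y$-th unit is $\tau(\kappa(y))$, where $\kappa$ is the quantile function of $\mu$. Conversely, every feasible rent equals $I_\mu-c$ for some policy $\mu$ and constant $c\ge0$.
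\end{proposition}

An atom of $\mu$ thus corresponds to a bracket with a constant marginal rate. If $F$ is regular and $\psi$ is strictly increasing, the schedule is linear exactly when $\mu$ is a point mass.

\subsection{Cumulative Information Rents}

Let $C_x(k)=\E[(\theta-k)_+\mid\theta\le x]$ for $x>0$, and $C_0=0$. This function is jointly continuous and is $1$-Lipschitz in $k$. The average rent of the types below $x$ is
\[ B_x(k)=A(k)+C_x(k). \]
For nondecreasing rents, $I\succsim I'$ if and only if $\int_0^x(I-I')\,dF\ge0$ for all $x$ (\citealp{Sho}; \citealp[Theorem 4.A.3]{SS}). Therefore
\begin{equation}\label{e:order}
I_\nu\succsim I_\mu\iff B_x(\nu)\ge B_x(\mu)\ \text{ for all }x\in[0,1].
\end{equation}

The two extreme cases are the rebate $B_0=A$ and total consumer surplus $S=B_1=A+C$, where $C=C_1$ is strictly decreasing. Define
\[ k_1=\max\big(\argmax S\big),\qquad k_2=\min\big(\argmax A\big). \]
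We have $k_1\le k_2$, since otherwise $S(k_2)>S(k_1)$. We have $k_2<1$, since $A(1)=0$ while $A>0$ on $M(1/2)$. Two numbers suffice to tell whether a threshold is dominated.

\begin{lemma}\label{l:two}
For $k\in K$, $I_\mu\succsim I_k$ if and only if $A(\mu)\ge A(k)$ and $S(\mu)\ge S(k)$.
\end{lemma}

\begin{proof}
Necessity follows from \eqref{e:order}. For sufficiency, $\Delta=I_\mu-I_k$ is nondecreasing on $[0,k]$ and nonincreasing on $[k,1]$. Since $\Delta(0)\ge0$, the function $x\mapsto\int_0^x\Delta\,dF$ first weakly rises and then weakly falls. It is nonnegative at both endpoints, hence everywhere.
\end{proof}

\begin{lemma}\label{l:interval}
Every feasible rent is unimprovable or is dominated by an unimprovable rent. Every unimprovable rent equals $I_\mu$ for a policy carried by $[k_1,k_2]$. A threshold $k\in K$ outside $[k_1,k_2]$ is dominated by the nearer endpoint.
\end{lemma}

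Linearity in $\mu$ now shows that, for every $F$, a regulator with fixed nonincreasing weights has an optimal threshold in $[k_1,k_2]$. This extends Gao and Luo's Theorem 1 and the first half of their Theorem 2.

\subsection{When Are Thresholds Enough?}

Define
\[ P(k)=k-A(k),\qquad N(k)=\int_0^kF(z)\,dz. \]
Here $P$ is the price a buyer pays net of the rebate. Since $N$ is strictly increasing, any function of $k$ can be viewed as a function of $N$.

\begin{theorem}\label{t:only}
For every $F$, the following are equivalent.
\begin{enumerate}
\item Every unimprovable rent is a threshold rent.
\item $[k_1,k_2]\subseteq K$, and the frontier is exactly $\{I_k:k\in[k_1,k_2]\}$.
\item For every nondecreasing concave $u$, a threshold rent maximizes $\E[u(I)]$ over all feasible rents.
\item On $[k_1,k_2]$, $P$ is a finite convex function of $N$.
\end{enumerate}
If they fail, then for some $c$ an equal mixture of two thresholds gives a strictly higher value of $\E[\min\{I,c\}]$ than every threshold. If $F$ is regular, (4) says that $(1-W)/F$ is nondecreasing on $(k_1,k_2]$.
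\end{theorem}

Maximizing $\E[\min\{I,c\}]$ means minimizing the average shortfall below a poverty line $c$. The kink is inessential. The rents involved are uniformly bounded, so the strict gain survives a small perturbation to a smooth, strictly increasing, strictly concave $u$.

The proof rests on the identity
\begin{equation}\label{e:identity}
B_x(k)=\E[\theta\mid\theta\le x]-P(k)+\int_0^k\min\Big\{1,\frac{F(z)}{F(x)}\Big\}dz\qquad(x>0),
\end{equation}
which follows from $\partial C_x/\partial k=-(1-F(k)/F(x))_+$. The last term has derivative $\min\{1/F(k),1/F(x)\}$ with respect to $N$. It is therefore concave in $N$, whichever group $[0,x]$ we consider.

\begin{proof}
\emph{(4) implies (2).} By \eqref{e:identity}, each $B_x$ with $x>0$ is concave in $N$ on $[k_1,k_2]$, and so is $B_0$ by continuity in $x$. Given $\mu$ on $[k_1,k_2]$, choose $k$ with $N(k)=N(\mu)$. Jensen's inequality and \eqref{e:order} give $I_k\succsim I_\mu$. By Lemma \ref{l:interval}, the frontier contains only thresholds in $[k_1,k_2]$.

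On this interval $A$ and $S$ are concave in $N$, with unique maximizers $k_2$ and $k_1$. Hence $A$ is strictly increasing and $S$ is strictly decreasing, so none of these thresholds dominates another. By Lemma \ref{l:interval}, all are unimprovable.

Clearly (2) implies (1). Also (1) implies (3), by Lemma \ref{l:interval} and upper semicontinuity of $k\mapsto\E[u(I_k)]$.

\emph{If (4) fails, so does (3).} Let $T_x$ be the set of maximizers of $B_x$ on $[k_1,k_2]$. This correspondence is nonempty-valued and has a closed graph, with $T_0=\{k_2\}$ and $T_1=\{k_1\}$. Moreover,
\begin{equation}\label{e:above}
k\in T_x\text{ and }k<k_2\ \Longrightarrow\ k<x,
\end{equation}
because otherwise $B_x(k)=A(k)<A(k_2)\le B_x(k_2)$.

We claim that some $k^\circ\in(k_1,k_2)$ belongs to no $T_x$. Suppose not. If $k\in T_x$, then $A(k')\le A(k)+|k-k'|$ for all $k'\in[k_1,k_2]$. So $A$ is finite and continuous on $[k_1,k_2]$. By \eqref{e:identity} and \eqref{e:above}, each interior $k$ locally minimizes $P-N/F(x)$ for some $x$. Thus $P$, as a function of $N$, is continuous and has a local supporting line at every interior point. Such a function is convex: otherwise its excess over some chord would have a positive maximum, and there could be no local supporting line at the last point attaining it. This contradicts the failure of (4).

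The sets $\{x:T_x\cap[k_1,k^\circ]\neq\emptyset\}$ and $\{x:T_x\cap[k^\circ,k_2]\ne\emptyset\}$ are closed and nonempty, and they cover $[0,1]$. So they share a point $x$, necessarily in $(0,1)$. Let $a<k^\circ<b$ be the points of $T_x$ nearest to $k^\circ$ on each side. Put $\mu=(\delta_a+\delta_b)/2$ and $c=I_\mu(x)$.

For $k<k'$ in $T_x$, the difference $I_{k'}-I_k$ is nonincreasing and has mean zero on $[0,x]$. By \eqref{e:above} it is not constant there, so it is negative at $x$. Thus $I_k(x)$ is strictly decreasing in $k\in T_x$, and no $k\in T_x$ has $I_k(x)=c$. Finally, every policy $\nu$ satisfies
\[ \E[\min\{I_\nu,c\}]\le F(x)B_x(\nu)+D(x)c, \]
with equality if and only if $I_\nu(x)=c$. Hence $\mu$ attains the value $F(x)\max_kB_x(k)+D(x)c$, and every threshold in $[k_1,k_2]$ falls strictly short of it. The other thresholds do no better, by Lemma \ref{l:interval}.

For regular $F$ we have $dP/dN=(1-W)/F$, which gives the last statement.
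\end{proof}

\subsection{Which Thresholds Are on the Frontier?}

Whether or not the conditions of Theorem \ref{t:only} hold, the status of a given threshold can be read from the plane curve $k\mapsto(C(k),A(k))$.

\begin{theorem}\label{t:which}
For every $F$ and $k\in K$, the following are equivalent.
\begin{enumerate}
\item $I_k$ is unimprovable.
\item No policy with at most two support points dominates $I_k$.
\item $k\in[k_1,k_2]$, and for all $k'<k<k''$ in $K\cap[k_1,k_2]$, the point $(C(k),A(k))$ lies strictly above the chord joining $(C(k'),A(k'))$ and $(C(k''),A(k''))$.
\end{enumerate}
Hence all thresholds in $[k_1,k_2]$ are feasible and unimprovable if and only if $A$ is a finite, strictly concave function of $C$ there. If $F$ is regular, this says that $W/(1-F)$ is strictly decreasing on $[k_1,k_2]$.
\end{theorem}

The ratio $W/(1-F)$ is the revenue gained per unit of buyers' surplus lost as the threshold rises. Where it increases, mixing a lower and a higher threshold raises more revenue for the same loss, and Lemma \ref{l:two} turns that gain into dominance. The next result gives sufficient conditions on the density.

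\begin{proposition}\label{p:logconcave}
Let $f$ be positive, twice differentiable and log-concave. Then $F$ is regular and $H'<0$. The points $k_1$ and $k_2$ are the unique solutions in $[0,1)$ of $W=1-F$ and $W=0$, and every threshold in $[k_1,k_2]$ is unimprovable. If also $f$ is nondecreasing and $F(k_1)\ge1/4$, these thresholds are the entire frontier.
\end{proposition}

Gao and Luo's Theorem 2 therefore holds without a nondecreasing density. It covers, for instance, all truncated normal and truncated exponential distributions.

\subsection{The Rest of the Frontier}

For a probability measure $\pi$ on $[0,1]$, define
\[ J_\pi(k)=\int B_x(k)\,d\pi(x),\qquad T_\pi=\argmax_{k\in[k_1,k_2]}J_\pi(k),\qquad Z_\pi=\operatorname{supp}\pi. \]
The objective $J_\pi$ belongs to a regulator with nonincreasing weights, possibly including a point weight on the lowest type. The set $Z_\pi$ records where those weights fall. Every frontier policy is optimal for some such regulator, but an optimal policy may admit an improvement to which she is indifferent. The following pattern detects these improvements.

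\begin{definition}
Let $\mu$ be carried by $T_\pi$. A \emph{chain} for $(\mu,\pi)$ is a sequence
\[ t_0<m_1<t_1<z_1<m_2<t_2<\dots<z_{n-1}<m_n<t_n<m_{n+1},\qquad n\ge1, \]
in which each $m_i$ is an atom of $\mu$, each $t_i$ lies in $T_\pi$, and
\[ Z_\pi\cap(t_0,m_{n+1})\subseteq\{z_1,\dots,z_{n-1}\}. \]
To cover the ends of the type space, we also allow $t_0=-1$, and we allow either $m_{n+1}=1$ or $(t_n,m_{n+1})=(2,3)$.
\end{definition}

The improvement moves mass from the $m_i$ to the $t_i$. For example, take $n=1$ and $t_0=-1$. The chain is then a point of $T_\pi$ between two atoms, with the weights constant up to the higher atom. The improvement pools mass from both atoms at the middle point, as in the proof of Theorem \ref{t:only}.

Call $F$ \emph{tame} if finitely many points cut $[k_1,k_2]$ into open intervals of two kinds. On the first kind, $A\equiv-\infty$. On the second, $A$ is $C^1$ and $A'$ is a strictly convex, strictly concave or affine function of $F$. Every $F$ with a positive real-analytic density on $[0,1]$ is tame, regular or not (Lemma \ref{l:tame} in the appendix).

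\begin{theorem}\label{t:all}
Fix any $F$ and any policy $\mu$. If $I_\mu$ is unimprovable, then $\mu$ is carried by $T_\pi$ for some $\pi$, and for every such $\pi$:
\begin{enumerate}
\item the atomless part of $\mu$ is carried by $Z_\pi$;
\item $(\mu,\pi)$ has no chain.
\end{enumerate}
Conversely, suppose $\mu$ is carried by $T_\pi$ and (1) and (2) hold for this $\pi$. If $F$ is tame, or if $\mu$ has finitely many atoms, then $I_\mu$ is unimprovable. In every case, $I_\mu$ is a uniform limit of unimprovable rents.
\end{theorem}

For tame $F$ this lists the whole frontier. For each $\pi$, solve the one-dimensional problem defining $T_\pi$, and keep the measures on $T_\pi$ that pass the two tests. Neither test depends on the sizes of the atoms.

\section{Subsidies and Supra-Pricing}

Let $k^*=\max M(0)$ be the highest untaxed monopoly price. Say that $\mu$ \emph{subsidizes} if it gives positive mass to $\{\tau<0\}$. Say that \emph{supra-pricing} holds if every frontier policy is carried by $(k^*,1]$.

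\begin{proposition}\label{p:subsidy}
For every $F$, some frontier policy subsidizes if and only if $\tau(k_1)<0$. Equivalently, some excise subsidy yields strictly more total consumer surplus than every nonnegative excise tax. Supra-pricing holds if and only if $k_1>k^*$.

If $F$ is regular and $H'\le0$ on $[0,k^*]$, no frontier policy subsidizes. If also $H'(k^*)<0$, supra-pricing holds.
\end{proposition}

Concern for inequality thus never creates a role for subsidies that the average consumer's interest would not create. By Proposition \ref{p:logconcave}, supra-pricing holds whenever $f$ is positive, twice differentiable and log-concave. Regularity alone does not rule subsidies out, as the third example below shows.

\section{Examples}

For regular $F$ we use the formulas
\[ W=3D-\theta f+\frac{D^2f'}{f^2},\qquad S'=W-D=f\,(H\psi'-\theta). \]

\paragraph{The conjecture fails.} Gao and Luo conjecture that strong regularity can be replaced by the condition that $W$ is nonincreasing wherever it is nonnegative. Take a smooth $\varphi$ supported in $[-1,1]$ with $\int\varphi=0$ and $\max\varphi''=40$. For small $\delta>0$ let
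\[ f(\theta)=1+\delta^2\varphi\big((\theta-0.7)/\delta\big). \]
Outside $[0.7-\delta,0.7+\delta]$, $F$ is uniform and $W=3-4\theta$. Inside, uniformly as $\delta\to0$,
\[ \psi'\to2,\qquad W/D\to\tfrac23,\qquad W'=-4+0.09\,\varphi''+o(1)\le-0.4+o(1). \]
So $F$ is regular and $W$ is strictly decreasing on all of $[0,1]$. The unique solutions of $W=D$ and $W=0$ are $k_1=2/3$ and $k_2=3/4$. But where $\varphi''=40$,
\[ D\cdot(W/D)'=W'+fW/D\to-0.4+\tfrac23>0. \]
By Theorem \ref{t:which}, some threshold in $[k_1,k_2]$ is dominated.

\paragraph{Nonlinear taxes under strong regularity.} Let $f(\theta)=c_0\exp(-10^6(0.7-\theta)_+^3)$. This density is positive, twice differentiable, nondecreasing and log-concave. Since $1/c_0<0.31$, we have $c_0>3$. On $[0.7,1]$ we have $W=c_0(3-4\theta)$, so $k_1<k_2=3/4$. At $k_2$, the derivative of $(1-W)/F$ has the sign of
\[ -W'F-(1-W)f=4c_0(1-c_0/4)-c_0=c_0(3-c_0)<0. \]
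By Theorem \ref{t:only}, the frontier contains nonlinear taxes, and some inequality-averse regulator strictly prefers a two-bracket tax to every excise tax.

\paragraph{Subsidies under regularity.} Let $F(\theta)=9\theta/(1+8\theta)$. Then $\psi=(8\theta^2+2\theta-1)/9$ is strictly increasing and $k^*=1/4$. Also
\[ 81\,S'/f=2-51\theta+96\theta^2-128\theta^3. \]
This cubic is strictly decreasing and is negative at $1/20$. Hence $k_1<1/20<k^*$, and a subsidy is on the frontier.

\paragraph{An infinite-dimensional frontier.} Let $D=(1-\theta)^\beta$ with $\beta>0$, a constant pass-through demand \citep{BP}, and put $\rho=1+1/\beta$. Here $\tau=\psi=1-\rho(1-\theta)$. In terms of the quantity $s=D(\theta)$, the function $W$ is
\[ w(s)=\beta\rho^2s-\beta s^{1-1/\beta}. \]
Since $w(s)/s$ is strictly increasing, every threshold in $[k_1,k_2]$ is unimprovable. Write $s_i=D(k_i)$, so that $w(s_1)=s_1$ and $s_2=\rho^{-2\beta}$.

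Condition (4) of Theorem \ref{t:only} says that $\chi=w+(1-s)w'$ is at least $1$ on $[s_2,s_1]$. The function $\chi$ is monotone, because $\chi'=(1-s)w''$ has constant sign. From $w'=w/s+s^{-1/\beta}$ we get $\chi(s_1)>1$ and $\chi(s_2)=\rho^2(1-\rho^{-2\beta})$. So the frontier consists only of excise taxes if and only if
\[ \rho^{-2}+\rho^{-2\beta}\le1. \]
This holds for the uniform distribution ($\beta=1$) and for $\beta=12$. It fails for $\beta=13$.

When it fails, $w$ is strictly convex and $\chi(s_0)=1$ for some $s_0=D(k_0)\in(s_2,s_1)$. Let $g$ equal $0$ on $[0,s_2]$, equal $w$ on $[s_2,s_0]$, and follow the tangent to $w$ at $s_0$ thereafter. Then $g$ is convex and $g(1)=\chi(s_0)=1$. So $(1-s)\,dg'(s)$ is a probability measure. Let $\pi$ be its image under $D^{-1}$. Then $J_\pi'=W-g(D)$, and therefore $T_\pi=Z_\pi=[k_0,k_2]$.

No chain exists, since it would need $m_1\notin Z_\pi$. As $F$ is tame, Theorem \ref{t:all} puts \emph{every} policy on $[k_0,k_2]$ on the frontier. Thus every convex tax schedule with marginal rates in $[\psi(k_0),\psi(k_2)]$ is undominated, and the number of brackets on the frontier is unbounded.

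\section{Conclusion}

Two curvature conditions organize the frontier. Strict concavity of revenue in buyers' surplus decides whether all the rates between the surplus maximum and the Laffer peak are undominated. Convexity of the net price in $N$ decides whether they are also the only undominated policies. Strong regularity implies the first condition but not the second.

One case remains unresolved. If $F$ is not tame and $\mu$ has infinitely many atoms, the conditions of Theorem \ref{t:all} are necessary and place $I_\mu$ in the closure of the frontier, but we do not prove that they place it on the frontier. We have also left aside the interaction with income taxation.

\newpage
\appendix
\section*{APPENDIX}
\section{Omitted Proofs}

\subsubsection*{PROOF OF PROPOSITION \ref{p:feasible}}
\begin{proof}
The graph of $M$ is closed, and $M(r)=\{1\}$ for $r\ge1$, so $\tau$ is well defined. Suppose $k<k'$, $k\in M(r)$ and $k'\in M(r')$. Adding the two optimality inequalities gives $(r'-r)(D(k)-D(k'))\ge0$, so $r\le r'$. Hence $\tau$ and $\min M(\cdot)$ are nondecreasing.

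Suppose $k_n\to k$ and $A(k_n)\to a>-\infty$. If $k<1$, then $\tau(k_n)\to a/D(k)$, and closedness of the graph gives $A(k)\ge a$. If $k=1$, then $a\le0=A(1)$ because $A\le D$. So $A$ is upper semicontinuous.

Fix $\sigma$, and let $\hat\sigma(y)$ be the largest expectation of $\sigma$ over lotteries with mean $y$. This function is concave and continuous, with $\hat\sigma(0)=\sigma(0)$. So $\hat\sigma(y)=\sigma(0)-\int_0^yr$ for some nondecreasing integrable $r$. Incentive compatibility and participation are equivalent to $q$ being nondecreasing, $I(\theta)=I(0)+\int_0^\theta q$, and $I(0)\ge\sigma(0)$.

Let $\kappa(y)=\inf\{\theta:q(\theta)\ge y\}$, with $\inf\emptyset=1$. For all but countably many $\theta$,
\[ q(\theta)=\int_0^1\mathbf 1\{\kappa(y)\le\theta\}\,dy,\qquad \hat\sigma(q(\theta))=\sigma(0)-\int_0^1r(y)\mathbf 1\{\kappa(y)\le\theta\}\,dy. \]
Substituting in $t=\theta q+\bar\sigma-I$ gives
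\[ \E[t]=\int_0^1\big(\kappa(y)-r(y)\big)D(\kappa(y))\,dy-\E\big[\hat\sigma(q)-\bar\sigma\big]-\big(I(0)-\sigma(0)\big). \]
Both subtracted terms are nonnegative. The firm can make them zero while choosing the monotone rule $\kappa(y)=\min M(r(y))$. So a mechanism is optimal if and only if both terms vanish and $\kappa(y)\in M(r(y))$ for almost every $y$.

Let $\mu$ be the law of $\kappa(y)$ for uniform $y$. At an optimum, budget balance reads
\[ \sigma(0)=\int_0^1r(y)D(\kappa(y))\,dy\le A(\mu). \]
Hence $\mu$ is a policy and $I=I_\mu-(A(\mu)-\sigma(0))$.

Conversely, given a policy $\mu$ with quantile function $\kappa$, put $r=\tau\circ\kappa$. It is defined almost everywhere, nondecreasing and at most $1$. It is integrable, because $\tau(k)<0$ implies $k\le\max M(0)<1$, and on that range $|\tau|$ is at most a constant times $|A|$. So $\sigma(y)=A(\mu)-\int_0^yr$ is continuous and concave. By the criterion above, the deterministic allocation $q(\theta)=\mu([0,\theta])$ with $I(0)=\sigma(0)$ is optimal. It balances the budget and yields $I_\mu$.
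\end{proof}

\subsubsection*{PROOF OF LEMMA \ref{l:interval}}
\begin{proof}
By Proposition \ref{p:feasible} we need only consider the rents $I_\mu$. Each map $\nu\mapsto B_x(\nu)$ is weakly upper semicontinuous, so $\{\nu:I_\nu\succsim I_\mu\}$ is compact. A maximizer of $\int_0^1B_x(\nu)\,dx$ on this set exists. It is unimprovable, since $x\mapsto B_x(\nu)$ is continuous and determines $I_\nu$.

If $k<k_1$, then $S(k_1)\ge S(k)$ and $C(k_1)<C(k)$, so $A(k_1)>A(k)$. If $k>k_2$, then $A(k_2)\ge A(k)$ and $S(k_2)>S(k)$. By Lemma \ref{l:two}, the nearer endpoint dominates $k$ in both cases. By \eqref{e:order}, moving any mass outside $[k_1,k_2]$ to the nearer endpoint is an improvement.
\end{proof}

\subsubsection*{PROOF OF THEOREM \ref{t:which}}
\begin{proof}
Clearly (1) implies (2). Assume (2). Then $k\in[k_1,k_2]$ by Lemma \ref{l:interval}. If the chord condition failed, the mixture $\mu$ of $k'$ and $k''$ with $C(\mu)=C(k)$ would have $A(\mu)\ge A(k)$. It would dominate $I_k$ by Lemma \ref{l:two}. So (3) holds.

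Assume (3). By Lemmas \ref{l:two} and \ref{l:interval}, it suffices to show that a policy $\mu$ on $[k_1,k_2]$ with $A(\mu)\ge A(k)$ and $S(\mu)\ge S(k)$ equals $\delta_k$. This is immediate for $k=k_1$ and $k=k_2$, the unique maximizers of $S$ and $A$ on the interval. Otherwise, for $j\in K\cap[k_1,k_2]$ with $j\ne k$, put
\[ e(j)=\frac{A(j)-A(k)}{C(k)-C(j)}. \]
The chord condition says that $e(k'')<e(k')$ whenever $k'<k<k''$. Also $e(k_2)>0$ and $e(k_1)<1$. So there is $\gamma\in(0,1)$ with $\sup_{j>k}e(j)\le\gamma\le\inf_{j<k}e(j)$.

It follows that $k$ maximizes $A+\gamma C=(1-\gamma)A+\gamma S$ on $[k_1,k_2]$. Any other maximizers satisfy $e=\gamma$, so they all lie on one side of $k$. The policy $\mu$ must be carried by the maximizers and satisfy $A(\mu)=A(k)$ and $S(\mu)=S(k)$. Hence $C(\mu)=C(k)$. As $C$ is strictly monotone, $\mu=\delta_k$.

The remaining claims follow from (3) and $dA/dC=-W/D$.
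\end{proof}

\subsubsection*{PROOF OF PROPOSITION \ref{p:logconcave}}
\begin{proof}
Let $\ell=f'/f$ and $h=-H'=1+H\ell$. If $\ell(\theta)\ge0$, then $h(\theta)\ge1$. If $\ell(\theta)<0$, log-concavity gives
\[ D(\theta)\le f(\theta)\int_\theta^1e^{\ell(\theta)(z-\theta)}dz<\frac{f(\theta)}{|\ell(\theta)|}, \]
so $h(\theta)>0$. Thus $H'<0$ and $\psi'=1+h>0$.

On $[0,1)$ put $\gamma=W/D=2+h-\theta/H$. Since $\ell'\le0$, we have $Hh'\le-h(h-1)$. Also $H\cdot(\theta/H)'=1+h(2+h-\gamma)$. Therefore
\begin{equation}\label{e:gamma}
H\gamma'\le-1-2h^2-h(1-\gamma).
\end{equation}
In particular $\gamma'<0$ wherever $\gamma\le1$. Now $\gamma(0)>1$, and $\gamma\to-\infty$ as $\theta\to1$. So $\gamma$ crosses $1$ exactly once and is strictly decreasing afterwards. Since $S'=D(\gamma-1)$ and $A'=D\gamma$, this identifies $k_1$ and $k_2$, and Theorem \ref{t:which} applies.

The derivative of $(1-W)/F$ has the sign of $-H\gamma'F-(1-\gamma)$. If $f'\ge0$, then $h\ge1$. On $[k_1,k_2]$ we have $0\le\gamma\le1$, so \eqref{e:gamma} gives $-H\gamma'\ge4(1-\gamma)$. If $F(k_1)\ge1/4$, the derivative is therefore nonnegative, and Theorem \ref{t:only} applies.
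\end{proof}

\subsubsection*{PROOF OF THEOREM \ref{t:all}}
\begin{proof}
\emph{Step 1: supporting weights.} Let $I_\mu$ be unimprovable. As $\nu$ ranges over policies, the functions $x\mapsto B_x(\nu)-B_x(\mu)$ form a convex set of continuous functions on $[0,1]$. This set misses the open cone of strictly positive functions. The separation and Riesz representation theorems give a probability measure $\pi$ with $J_\pi(\nu)\le J_\pi(\mu)$ for all $\nu$. With Lemma \ref{l:interval}, this shows that $\mu$ is carried by $T_\pi$.

From now on, fix any $\mu$ and $\pi$ with $\mu$ carried by $T=T_\pi$, and write $Z=Z_\pi$. A \emph{gap} is a component of $[0,1]\setminus Z$. Recall that $T\subseteq[0,1)$.

\medskip
\emph{Step 2: corrections.} Consider a function $\Delta(\theta)=\Delta(0)+\int(\theta-k)_+\,d\eta(k)$, where $\eta\neq0$ is a signed measure. Put $Q(\theta)=\eta([0,\theta])$ and $L(x)=\int_0^x\Delta\,dF$, so that $Q$ is the right derivative of $\Delta$. Call $\Delta$ a \emph{correction} if
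\begin{itemize}
\item $\mu+\varepsilon\eta$ is a probability measure on $T$ for some $\varepsilon>0$;
\item $L\ge0$ everywhere, $L=0$ on $Z$, and $\Delta(0)=0$ if $0\in Z$.
\end{itemize}
We claim that $I_\mu$ is dominated if and only if a correction exists.

Given a correction, let $\nu=\mu+\varepsilon\eta$. Then $I_\nu-I_\mu-\varepsilon\Delta$ is constant. Take its conditional mean on $[0,x]$ and integrate against $\pi$. The constant equals $J_\pi(\nu)-J_\pi(\mu)=0$. So $I_\nu=I_\mu+\varepsilon\Delta$, which dominates $I_\mu$.

Conversely, if $I_\mu$ is dominated, it is dominated by some $I_\nu$ with $\nu$ on $[k_1,k_2]$. Integrating \eqref{e:order} against $\pi$ shows that $\nu$ is carried by $T$ and that $B_x(\nu)=B_x(\mu)$ for $\pi$-almost every $x$. By continuity this holds on all of $Z$. So $I_\nu-I_\mu$ is a correction.

\medskip
\emph{Step 3: condition (1) is necessary.} Suppose the atomless part of $\mu$ charges an interval $(a,b)$ disjoint from $Z$. Let $\mu_1,\dots,\mu_4$ be its restrictions to four successive subintervals of positive mass. Choose a nonzero $\eta=\sum_j\alpha_j\mu_j$ such that, with $\Delta(0)=0$,
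\[ \int d\eta=0,\qquad\int k\,d\eta=0,\qquad L(b)=0. \]
This is possible because there are three homogeneous equations in four unknowns. Then $Q$, $\Delta$ and $L$ all vanish outside $(a,b)$. Since $Q$ has at most four monotone pieces, it changes sign at most twice. So $\Delta$ changes sign at most once, and $L$ does not change sign. One of $\pm\Delta$ is a correction.

\medskip
\emph{Step 4: condition (2) is necessary.} Given a chain, put $z_0=t_0$ and $z_n=m_{n+1}$. On the block $[z_{i-1},z_i]$, let $\Delta$ linearly interpolate the values $0,h_i,-h_i',0$ at $z_{i-1},m_i,t_i,z_i$, where $h_i,h_i'>0$. Let $\Delta=0$ outside the blocks. In the boundary cases, modify $\Delta$ as follows: it equals $h_1$ on $[0,m_1]$ if $t_0=-1$; it equals $-h_n'$ on $[t_n,1]$ if $m_{n+1}=1$; and it equals $h_n$ on $[m_n,1]$ if $t_n=2$.

Choose each ratio $h_i'/h_i$ so that $\Delta$ integrates to zero against $F$ on block $i$. No condition is imposed on the last block if $t_n=2$. Then choose $h_2,\dots,h_n$ successively so that $\Delta$ has no kink at $z_1,\dots,z_{n-1}$.

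Extend $\Delta$ by constants outside $[0,1]$, and let $\eta$ record the jumps in its slope. This measure has total mass zero, is negative only at atoms of $\mu$, and is positive only at points of $T$. On each block $\Delta$ is first positive and then (except when $t_n=2$ in the last block) negative, so $L\ge0$. The conditions on $Z$ hold by the definition of a chain. So $\Delta$ is a correction.

\medskip
\emph{Step 5: the shape of a correction.} Now assume (1) and (2), and suppose a correction exists. We will construct a chain. The open set $U=\{x\in(0,1):L(x)>0\}$ is nonempty and disjoint from $Z$. At every zero of $L$ in $(0,1)$ we have $\Delta=0$, since $L\ge0$.

Let $(a,b)$ be a component of $U$. Then $\Delta$ is positive somewhere in it. If $L(b)=0$, then $\Delta$ is negative somewhere later in it. Hence there are points $p<p'<p''$ in $(a,b)$, each existing under the stated condition, with
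\[ Q(p)>0\ \text{ if }\Delta(a)=0,\qquad Q(p')<0\ \text{ if }L(b)=0,\qquad Q(p'')>0\ \text{ if }b<1. \]
An interval of positive $\eta$-mass meets $T$. By (1), an interval of negative $\eta$-mass that has at most its endpoints in $Z$ contains an atom of $\mu$. In particular, if $0<a<b<1$, there are an atom $m\in(p,p']$ and a point $t\in T\cap(p',p'']$.

\medskip
\emph{Step 6: $U$ has finitely many components.} By Step 5, this is clear if $\mu$ has finitely many atoms. Suppose instead that $F$ is tame. Each gap contains at most three atoms, since four would form a chain with $n=1$. So it suffices to show that only finitely many gaps contain two points of $T$.

All but finitely many such gaps lie inside one of the intervals in the definition of tameness on which $A$ is $C^1$. There
\[ J_\pi'=A'-G,\qquad G(k)=\int_{(0,1]}\Big(1-\frac{F(k)}{F(x)}\Big)_+d\pi(x). \]
As a function of $F(k)$, $G$ is convex and is affine on each gap. It is not affine on any open interval meeting $Z$.

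If the gap contains two points of $T$, then $A'=G$ at both and, by Rolle's theorem, at a point between them. So $A'$ is neither strictly convex nor strictly concave in $F$ on this interval. It is therefore affine and agrees with $G$ on the gap. Two such gaps in the same interval would, by convexity, make $G$ affine across a point of $Z$. So each interval contains at most one.

\medskip
\emph{Step 7: extracting a chain.} Start from the leftmost component of $U$ and take a maximal run of adjacent components $(z_0,z_1),\dots,(z_{n-1},z_n)$. Choose $m_i<t_i$ in the $i$-th component as in Step 5, with the following treatment of the two ends.

At the left end, suppose first that $\Delta(z_0)=0$. Then $\Delta$ vanishes on $[0,z_0]$, so $\eta([z_0,p])>0$. Choose $t_0\in T\cap[z_0,p]$. Otherwise $z_0=0$ and $\Delta(0)>0$, so $0\notin Z$, and we take $t_0=-1$. In this case $L(z_1)=0$ because $Z$ is nonempty, and $Q(p')<0$ supplies an atom $m_1\in[0,p']$.

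At the right end there are three cases.
\begin{itemize}
\item If $z_n<1$, then $L$ vanishes just to the right of $z_n$, so $Q(z_n)=0<Q(p'')$. This supplies an atom $m_{n+1}\in(p'',z_n]$.
\item If $z_n=1$ and $L(1)=0$, then $Q(p')<0=Q(1)$ supplies $t_n\in T\cap(p',1)$. Take $m_{n+1}=1$.
\item If $z_n=1$ and $L(1)>0$, then $1\notin Z$. Also $\Delta(z_{n-1})=0$, since otherwise $Z$ would be empty. So $Q(p)>0=Q(1)$ supplies an atom $m_n>p$. Take $(t_n,m_{n+1})=(2,3)$.
\end{itemize}
In every case $Z\cap(t_0,m_{n+1})\subseteq\{z_1,\dots,z_{n-1}\}$. We have found a chain, contradicting (2). So no correction exists, and $I_\mu$ is unimprovable.

\medskip
\emph{Step 8: closure.} For arbitrary $F$ and $\mu$ satisfying (1) and (2), enumerate the atoms, delete all but the first $j$, and renormalize. The resulting policy still satisfies (1) and (2), so its rent is unimprovable. These policies converge to $\mu$ in total variation. Since $A$ is bounded on $T$, their rents converge uniformly to $I_\mu$.
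\end{proof}

\begin{lemma}\label{l:tame}
If $f$ is positive and real-analytic on $[0,1]$, then $F$ is tame.
\end{lemma}

\begin{proof}
The first order condition shows that $k\in M(r)\cap(0,1)$ implies $r=\psi(k)$. So $K\cap(0,1)$ is closed in $(0,1)$, and $A=\psi D$ on it.

Let $(a,b)$ be a component of $(0,1)\setminus K$ with $0<a<b<1$. Monotonicity of $\tau$ gives $\psi(a)\le\psi(b)$. If some $r$ lay strictly between these values, monotonicity of $M$ would give $M(r)\subseteq\{a,b\}$, contradicting the first order condition. So $\psi(a)=\psi(b)$, and $\psi'$ vanishes somewhere in $(a,b)$. Since $\psi$ is analytic and nonconstant, there are finitely many such components.

Finally, the second derivative of $(\psi D)'$ with respect to $F$ is analytic on $[0,1]$. It either vanishes identically or has finitely many zeros. Cutting at these zeros, if they are finite in number, and at the endpoints of the components gives the required intervals.
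\end{proof}

\subsubsection*{PROOF OF PROPOSITION \ref{p:subsidy}}
\begin{proof}
Every frontier policy is carried by $K\cap[k_1,k_2]$, and $\delta_{k_1}$ is a frontier policy by Theorem \ref{t:which}. Since $\tau$ is nondecreasing, some frontier policy subsidizes if and only if $\tau(k_1)<0$. For the same reasons, supra-pricing holds if and only if $k_1>k^*$. Because $k_1$ is the largest maximizer of $S$, $\tau(k_1)<0$ holds exactly when $S(k)<\max S$ for all $k\in K$ with $\tau(k)\ge0$. This is the stated comparison of surplus.

For regular $F$ we have $S'=-DH'-f\psi$ and $\psi(k^*)=0$. If $H'\le0$ on $[0,k^*]$, then $\psi<0$ and $S'>0$ on $[0,k^*)$. So $k_1\ge k^*$ and $\tau(k_1)\ge0$. If $H'(k^*)<0$, then also $S'(k^*)>0$, so $k_1>k^*$.
\end{proof}

\end{document}
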